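\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\fbl}{\mathrm{FBL}}
\newcommand{\fbp}{\mathrm{FBL}^{(p)}}
\newcommand{\fbq}{\mathrm{FBL}^{(q)}}
\newcommand{\fbi}{\mathrm{FBL}^{(\infty)}}

\title[Weak compact generation of free Banach lattices]{Weak compact generation and isomorphisms of free Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oikhberg, Taylor, Tradacete and Troitsky conjectured that a Banach space $E$ is weakly compactly generated (WCG) whenever the free Banach lattice $\fbl[E]$ is generated, as a lattice, by a weakly compact set. We disprove this and determine all possible behaviours along the scale of free $p$-convex lattices. For every final segment $I$ of $[1,\infty]$ we construct a non-WCG subspace $E$ of a WCG space such that $\fbp[E]$ is WCG for $p\in I$, and is not even generated as a lattice by a weakly compact set for $p\notin I$. In particular, some non-WCG space generates a WCG sublattice in every Banach lattice containing it. We deduce that weak compact generation of $E$ is not an isomorphic invariant of $\fbp[E]$, and that different values of $p$ lead to different classifications of Banach spaces. We also answer a question of the same authors by showing that $\fbi[E]$ is the same, up to lattice isometry, for all separable infinite dimensional spaces $E$.
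\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This article studies how much of a Banach space can be recovered from the free Banach lattices it generates. We settle two problems of this kind left open in \cite{OTTT}. The first concerns weak compactness, and the second concerns the classification of free AM-spaces.

Let $E$ be a Banach space and $1\le p\le\infty$. The free $p$-convex Banach lattice $\fbp[E]$ has $p$-convexity constant $1$ and contains an isometric copy $\{\delta_x:x\in E\}$ of $E$, which generates it as a Banach lattice. Each operator $T$ from $E$ into a $p$-convex Banach lattice extends uniquely to a lattice homomorphism $\widehat T$ on $\fbp[E]$. We write $\fbl[E]$ for $\fbl^{(1)}[E]$.

We use the functional representation of \cite{ART,JLTTT}; see \cite[Section 2]{OTTT}. The elements of $\fbp[E]$ are positively homogeneous functions on $E^*$, ordered pointwise, and $\delta_x(x^*)=x^*(x)$. For finite $p$,
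\begin{equation}\label{eq:norm}
\|f\|=\sup\Big\{\Big(\sum_{k=1}^r|f(x_k^*)|^p\Big)^{1/p}:\ r\in\N,\ \sup_{x\in B_E}\sum_{k=1}^r|x_k^*(x)|^p\le1\Big\}.
\end{equation}
The lattice $\fbi[E]$ is the space $C_{ph}(B_{E^*})$ of all positively homogeneous weak$^*$ continuous functions on $B_{E^*}$, with the supremum norm. For every $p$ we have $|f(x^*)|\le\|f\|\,\|x^*\|$. For $p\le q$, the formal inclusion $\fbp[E]\to\fbq[E]$ is a contractive lattice homomorphism with dense range.

\subsection{Historical perspectives}

A Banach space is \emph{weakly compactly generated} (WCG) if some weakly compact subset spans a dense subspace. Following \cite{AGLRT}, a Banach lattice is \emph{lattice weakly compactly generated} (LWCG) if some weakly compact subset generates a dense sublattice. Diestel asked whether the two notions agree for Banach lattices. The negative answer was among the first applications of free Banach lattices: for uncountable $\Gamma$, the lattice $\fbl[\ell_2(\Gamma)]$ is LWCG and not WCG \cite{ART}.

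That example uses the evident fact that $\fbl[E]$ is LWCG when $E$ is WCG. The converse was conjectured in \cite[Section 1.3]{OTTT}, and two results in \cite[Section 9.3]{OTTT} support it. It holds when $E$ is an order continuous Banach lattice or an AM-space. Moreover, if $\fbp[E]$ is LWCG for some $p$, then $E$ is a subspace of a WCG space. A counterexample must therefore be a non-WCG subspace of a WCG space. The first such subspace was found by Rosenthal \cite{Ros}. His example is an order continuous lattice, so it satisfies the conjecture.

The second problem goes back to \cite[Section 10.4]{OTTT}. There it is proved that all spaces with a monotone finite dimensional decomposition have lattice isometric free AM-spaces $\fbi[E]$. It is asked whether this holds for all separable spaces, and the isomorphic version is left open as well. The question amounts to a homogeneous, norm preserving form of Keller's theorem \cite{Keller}. Related homeomorphisms between balls of sequence spaces were built by Dijkstra and van Mill \cite{DvM}. For other recent work on the correspondence $E\mapsto\fbp[E]$, see \cite{LaT,PT}.

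\subsection{A brief outline of the results}

In Section~\ref{s:construction} we associate a Banach space $E_\lambda$ with each sequence $\lambda$ in $(0,1]$. It is a subspace of a WCG space, and it is never WCG.

Our main result, Theorem~\ref{t:main}, states that $\fbp[E_\lambda]$ is WCG if $\lambda\in\ell_p$ (with $c_0$ in place of $\ell_\infty$), and that it is not LWCG otherwise. Taking $\lambda\in\ell_1$ disproves the conjecture, even if its hypothesis is strengthened from LWCG to WCG. For any space $E$, the exponents $p$ for which $\fbp[E]$ is LWCG form a final segment of $[1,\infty]$. By Corollary~\ref{c:segments}, every final segment occurs. We also obtain a closed sublattice of a WCG space $C(K)$ which is not WCG (Corollary~\ref{c:AM}).

Section~\ref{s:iso} concerns lattice isomorphisms. For each $q\in[1,\infty]$, Theorem~\ref{t:iso} provides a WCG space $G$ and a non-WCG space $Z$ such that $\fbp[G]$ and $\fbp[Z]$ are lattice isomorphic exactly when $p\ge q$. The case $q=1$ shows that the conjecture cannot be repaired: no lattice isomorphic property of the free lattices characterizes WCG spaces. Finally, Theorem~\ref{t:Keller} shows that $\fbi[E]$ is lattice isometric to $\fbi[\ell_2]$ for every separable infinite dimensional $E$.

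We do not obtain an intrinsic description of the spaces $E$ with $\fbp[E]$ LWCG. Nor do we decide whether $\fbl[E]$ always determines $E$ isometrically.

\subsection{Conventions}

Spaces are real, subspaces are closed, and operators are bounded and linear. An operator $T:F\to E$ induces a lattice homomorphism $\overline T:\fbp[F]\to\fbp[E]$ with $\overline T\delta_x=\delta_{Tx}$. A scalar sequence is \emph{$p$-summable} if it lies in $\ell_p$ for finite $p$, and if it lies in $c_0$ for $p=\infty$.

We use the following standard facts without comment. A space is WCG if countably many relatively weakly compact sets together span a dense subspace. Operators with dense range preserve the WCG property, and lattice homomorphisms with dense range preserve the LWCG property. If $|f_i|\le g_i$ in a Banach lattice and $(g_i)$ is weakly null, then so is $(f_i)$.

\section{Construction of $E_\lambda$ and basic properties}\label{s:construction}

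The combinatorial frame of the construction is Talagrand's adequate family on $\N^\N$ \cite{Tal}. Argyros used it to produce a non-WCG subspace of a WCG space; see \cite[Section 1.6]{Fabian}. His space has scalar coordinates and is a Banach lattice. We use vector coordinates, and we attach a different functional to each level of the family.

Let $\Sigma=\N^\N$. For a finite sequence $s$ of positive integers, $[s]$ is the set of those $\sigma\in\Sigma$ which extend $s$. For distinct $\sigma,\tau\in\Sigma$, put
\[
\Delta(\sigma,\tau)=\min\{n:\sigma(n)\ne\tau(n)\}.
\]
A set $S\subseteq\Sigma$ is \emph{$n$-split} if $\Delta(\sigma,\tau)=n$ for all distinct $\sigma,\tau\in S$.

Fix a sequence $\lambda=(\lambda_m)_{m\ge1}$ in $(0,1]$. Index the unit vector basis of $\ell_1$ as $e_0,e_1,e_2,\dots$, and let $(e_m^*)$ be the coordinate functionals. For $m\ge1$ define
\begin{equation}\label{eq:theta}
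\theta_{2m-1}=4^{-m}(\lambda_me_0^*+e_m^*),\qquad \theta_{2m}=4^{-m}(\lambda_me_0^*-e_m^*).
\end{equation}
Note that $\|\theta_n\|\le2^{-n}$. Let $E_\lambda$ be the completion of the space of finitely supported functions $x:\Sigma\to\ell_1$ under the norm
\[
\|x\|=\max\Big\{\sup_{\sigma\in\Sigma}\|x(\sigma)\|_1,\ \ \sup_{n\in\N}\ \sup_{S\ n\text{-split}}\ \sum_{\sigma\in S}|\theta_n(x(\sigma))|\Big\}.
\]
For $\sigma\in\Sigma$, let $j_\sigma:\ell_1\to E_\lambda$ be the isometric embedding onto the $\sigma$-th coordinate. Let $\pi_\sigma:E_\lambda\to\ell_1$ be the contraction $x\mapsto x(\sigma)$. Every $n$-split set $S$, finite or not, defines a functional $x^*_{n,S}\in B_{E_\lambda^*}$ by
\[
x^*_{n,S}(x)=\sum_{\sigma\in S}\theta_n(x(\sigma)).
\]

Two features of \eqref{eq:theta} drive the example. The sum $\theta_{2m-1}+\theta_{2m}$ is a multiple of $e_0^*$, so $e_0$ cannot be approximated by vectors which almost all $\theta_n$ annihilate. On the other hand, for each of these two functionals separately, the value at $e_0$ has the same modulus as the value at $\lambda_me_m$. Lattice operations can exploit this domination, while linear operations cannot.

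\begin{prop}\label{p:subspace}
$E_\lambda$ is isometric to a subspace of a WCG space.
\end{prop}

\begin{proof}
Let $G_n$ be the completion of $c_{00}(\Sigma)$ under the norm $\sup\sum_{\sigma\in S}|t_\sigma|$, where $S$ runs over the $n$-split sets. If $s\in\N^n$, then each $n$-split set meets $[s]$ in at most one point. Hence the unit vectors indexed by $[s]$ span a copy of $c_0([s])$. There are countably many such $s$, so $G_n$ is WCG.

For finitely supported $x$, the norm of $\theta_n\circ x$ in $G_n$ is at most $2^{-n}\sum_\sigma\|x(\sigma)\|_1$. Therefore $x\mapsto\big(x,(\theta_n\circ x)_n\big)$ extends to an isometric embedding of $E_\lambda$ into the WCG space $c_0(\Sigma;\ell_1)\oplus_\infty\big(\sum_nG_n\big)_{c_0}$.
\end{proof}

The next lemma says that, along a suitable subsequence of coordinates, at most one of the functionals $\theta_n$ matters.

\begin{lem}\label{l:c0}
Let $N\in\N$, and let $(\sigma_i)$ be a sequence of distinct points of $\Sigma$ with $\Delta(\sigma_i,\sigma_k)\ge N$ for $i\ne k$. After passing to a subsequence, there is $n\ge N$ such that
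\[
\Big\|\sum_it_i\,j_{\sigma_i}a\Big\|\le\|a\|_1\max_i|t_i|
\]
for all $a\in\ker\theta_n$ and all $(t_i)\in c_{00}$.
\end{lem}

\begin{proof}
Call a triple of points equilateral if $\Delta$ is constant on its three pairs. By Ramsey's theorem, we may assume that either all triples from the sequence are equilateral, or none is.

In the first case $\{\sigma_i\}$ is $n$-split for some $n\ge N$. For $n'\ne n$, an $n'$-split set then contains at most one $\sigma_i$, while level $n$ contributes nothing because $\theta_n(a)=0$. In the second case every split set contains at most two of the $\sigma_i$, and we may take $n=N$. In both cases the inequality follows, as all the functionals \eqref{eq:theta} have norm at most $1/2$.
\end{proof}

All our negative results come from the following lemma. It shows that a weakly compact family is, at some coordinate, as small as we wish on all the $\theta_n$ simultaneously.

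\begin{lem}\label{l:decay}
Let $1\le p\le\infty$, let $(f_\sigma)_{\sigma\in\Sigma}$ be a relatively weakly compact family in $\fbp[E_\lambda]$, and let $\eps_n>0$ for $n\in\N$. Then there is $\sigma\in\Sigma$ such that
\[
|f_\sigma(\theta_n\circ\pi_\sigma)|\le\eps_n\quad\text{for every }n.
\]
\end{lem}

\begin{proof}
Put $\Sigma_n=\{\sigma:|f_\sigma(\theta_n\circ\pi_\sigma)|>\eps_n\}$. We claim that, for each $n$ and each $s\in\N^{n-1}$, the set $\Sigma_n\cap[s,k]$ is uncountable for only finitely many $k\in\N$. Here $[s,k]$ consists of the $\sigma\in[s]$ with $\sigma(n)=k$.

Suppose instead that the sets $T_i=\Sigma_n\cap[s,k_i]$ are uncountable for $k_1<k_2<\cdots$. For $\sigma\in\Sigma_n$, choose a lattice-linear combination $g_\sigma$ of finitely many $\delta_x$, with each $x$ finitely supported, such that $\|f_\sigma-g_\sigma\|\le\eps_n/4$. Let $F_\sigma$ be the union of the supports involved. This set is finite, and $g_\sigma(x^*)$ depends only on the functionals $x^*\circ j_\tau$ with $\tau\in F_\sigma$.

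By the $\Delta$-system lemma, we may shrink each $T_i$ to an uncountable set so that $F_\sigma\cap F_\tau=R_i$ for all distinct $\sigma,\tau\in T_i$, where $R_i$ is finite. Remove the countable set $\bigcup_lR_l$ from every $T_i$. A point outside $R_i$ belongs to $F_\sigma$ for at most one $\sigma\in T_i$. We can therefore choose $\sigma_i\in T_i$ recursively, excluding finitely many points at each step, so that
\begin{equation}\label{eq:free}
\sigma_l\notin F_{\sigma_i}\quad\text{whenever }l\ne i.
\end{equation}
Passing to a subsequence, we may assume that $(f_{\sigma_i})$ converges weakly, and hence pointwise on $E_\lambda^*$.

The set $S=\{\sigma_i:i\text{ even}\}$ is $n$-split. Let $x^*=x^*_{n,S}$. By \eqref{eq:free}, we have $g_{\sigma_i}(x^*)=g_{\sigma_i}(\theta_n\circ\pi_{\sigma_i})$ for even $i$, and $g_{\sigma_i}(x^*)=0$ for odd $i$. Consequently,
\[
|f_{\sigma_i}(x^*)|>\eps_n/2\quad\text{for even }i,\qquad |f_{\sigma_i}(x^*)|\le\eps_n/4\quad\text{for odd }i.
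\]
This contradicts pointwise convergence, and the claim is proved.

Let $C$ be the union of those sets $\Sigma_n\cap[t]$, with $n\in\N$ and $t\in\N^n$, which are countable. Then $C$ is countable. Construct $\sigma$ one coordinate at a time so that $\Sigma_n\cap[(\sigma(1),\dots,\sigma(n))]$ is countable for every $n$. By the claim, all but finitely many values are allowed at each step. So there are uncountably many such $\sigma$, and we can take one outside $C$. It belongs to no $\Sigma_n$.
\end{proof}

From now on we apply Lemma~\ref{l:decay} with
\begin{equation}\label{eq:eps}
\eps_{2m-1}=\eps_{2m}=4^{-m}\lambda_m/m.
\end{equation}

\begin{prop}\label{p:notWCG}
$E_\lambda$ is not WCG.
\end{prop}

\begin{proof}
Suppose that a weakly compact set $K$ spans a dense subspace of $E_\lambda$. For each $\sigma$ there is $x_\sigma\in K$ with $e_0^*(\pi_\sigma x_\sigma)\ne0$. Apply Lemma~\ref{l:decay} to $f_\sigma=\delta_{x_\sigma}$. We obtain $\sigma$ such that $a=\pi_\sigma x_\sigma$ satisfies $|\theta_n(a)|\le\eps_n$ for all $n$. Then, for every $m$,
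\[
2\cdot4^{-m}\lambda_m|e_0^*(a)|=|\theta_{2m-1}(a)+\theta_{2m}(a)|\le2\cdot4^{-m}\lambda_m/m.
\]
Hence $e_0^*(a)=0$, a contradiction.
\end{proof}

\section{Weak compact generation of $\fbp[E_\lambda]$}\label{s:main}

We can now decide exactly which free lattices over $E_\lambda$ are weakly compactly generated.

\begin{thm}\label{t:main}
For $1\le p\le\infty$, the following are equivalent:
\begin{enumerate}
\item $\lambda$ is $p$-summable;
\item $\fbp[E_\lambda]$ is WCG;
\item $\fbp[E_\lambda]$ is LWCG.
\end{enumerate}
\end{thm}

The proof needs two general lemmas. The first is essentially contained in \cite{ATV}, and we include the short argument.

\begin{lem}\label{l:moduli}
Let $(x_i)$ be a sequence in a Banach space $E$ with $\|\sum_it_ix_i\|\le M\max_i|t_i|$ for all $(t_i)\in c_{00}$. Then $(|\delta_{x_i}|)$ is weakly null in $\fbp[E]$ for every $p$.
\end{lem}

\begin{proof}
It suffices to treat $p=1$. Let $B\subseteq\N$ be finite, and let $(x_k^*)$ be a finite family with $\sum_k|x_k^*(x)|\le\|x\|$ for all $x\in E$. By the Cauchy--Schwarz and Khintchine inequalities, averaging over independent signs $r_i$, we get
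\[
\sum_k\sum_{i\in B}|x_k^*(x_i)|\le\sqrt{2|B|}\ \mathbb E\sum_k\Big|x_k^*\Big(\sum_{i\in B}r_ix_i\Big)\Big|\le M\sqrt{2|B|}.
\]
Thus $\big\|\sum_{i\in B}|\delta_{x_i}|\big\|\le M\sqrt{2|B|}$ by \eqref{eq:norm}. It follows that no positive functional stays bounded away from $0$ along a subsequence of $(|\delta_{x_i}|)$.
\end{proof}

Call a family $(g_\gamma)_{\gamma\in\Gamma}$ in a Banach lattice \emph{absolutely null} if every sequence of distinct indices has a subsequence $(\gamma_i)$ with $|g_{\gamma_i}|\to0$ weakly.

\begin{lem}\label{l:generation}
A Banach lattice which is generated by countably many absolutely null families is WCG.
\end{lem}

\begin{proof}
Let $F(t_1,\dots,t_r)$ be a lattice-linear expression with rational coefficients. Choose $r$ of the given families, with repetitions allowed. Let $W$ be the set of all values of $F$ obtained by substituting a member of the $l$-th chosen family for $t_l$, for each $l$. There are countably many such sets $W$, and their union is dense. It remains to check that $W$ is relatively weakly compact.

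Take a sequence $F(u^1_i,\dots,u^r_i)$ in $W$. After passing to a subsequence, for each $l$ either $u_i^l$ is a constant $u^l$, or $|u_i^l|\to0$ weakly. In the latter case put $u^l=0$. There is a constant $L$, depending only on $F$, such that
\[
|F(u^1_i,\dots,u^r_i)-F(u^1,\dots,u^r)|\le L\sum_{l=1}^r|u_i^l-u^l|.
\]
The right hand side is weakly null, so the subsequence converges weakly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(1)$\Rightarrow$(2): For $\sigma\in\Sigma$ and $m\ge1$, put
\[
d_\sigma=\delta_{j_\sigma e_0},\qquad u_{m,\sigma}=\delta_{j_\sigma e_m},\qquad w_{m,\sigma}=\Big(\sum_{k\ge m}\lambda_k^p|u_{k,\sigma}|^p\Big)^{1/p}.
\]
When $p=\infty$, the last expression means $\sup_{k\ge m}\lambda_k|u_{k,\sigma}|$. By $p$-convexity and (1), the finite $p$-sums form a Cauchy sequence. Hence $w_{m,\sigma}\in\fbp[E_\lambda]$, and $\|w_{m,\sigma}\|\le\|(\lambda_k)_{k\ge m}\|_p$. Define
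\[
v_{m,\sigma}=(d_\sigma-w_{m,\sigma})^+-(d_\sigma+w_{m,\sigma})^-.
\]
Pointwise computation gives
\[
|d_\sigma-v_{m,\sigma}|\le w_{m,\sigma}\qquad\text{and}\qquad|v_{m,\sigma}|=(|d_\sigma|-w_{m,\sigma})^+.
\]
The first relation shows that $v_{m,\sigma}\to d_\sigma$ in norm as $m\to\infty$. Therefore the elements $u_{m,\sigma}$ and $v_{m,\sigma}$ generate $\fbp[E_\lambda]$ as a Banach lattice. The second shows that, for every $k\ge m$ and either choice of sign,
\begin{equation}\label{eq:domination}
|v_{m,\sigma}|\le\big(|d_\sigma|-\lambda_k|u_{k,\sigma}|\big)^+\le\big|\delta_{j_\sigma(e_0\pm\lambda_ke_k)}\big|.
\end{equation}
Observe that $e_0-\lambda_ke_k\in\ker\theta_{2k-1}$ and $e_0+\lambda_ke_k\in\ker\theta_{2k}$.

Fix $m$ and $s\in\N^{2m}$. We claim that the families $(u_{m,\sigma})_{\sigma\in[s]}$ and $(v_{m,\sigma})_{\sigma\in[s]}$ are absolutely null. Take distinct points $\sigma_i\in[s]$. Apply Lemma~\ref{l:c0} with $N=2m+1$ to obtain a subsequence and a level $n\ge2m+1$. By Lemma~\ref{l:moduli}, the sequence $(|\delta_{j_{\sigma_i}a}|)$ is weakly null for every $a\in\ker\theta_n$. Taking $a=e_m$ shows that $|u_{m,\sigma_i}|\to0$ weakly. Next, $n$ equals $2k-1$ or $2k$ for some $k>m$, so one of the vectors $e_0\pm\lambda_ke_k$ lies in $\ker\theta_n$. By \eqref{eq:domination}, $|v_{m,\sigma_i}|\to0$ weakly as well. This proves the claim.

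There are countably many pairs $(m,s)$, so Lemma~\ref{l:generation} yields (2).

\medskip
(2)$\Rightarrow$(3) is clear.

\medskip
(3)$\Rightarrow$(1): Suppose that $\lambda$ is not $p$-summable. Put
\[
y^*_{m,\sigma}=4^m\theta_{2m-1}\circ\pi_\sigma=(\lambda_me_0^*+e_m^*)\circ\pi_\sigma.
\]
For each $\sigma$ we define a continuous lattice seminorm $\psi_\sigma$ on $\fbp[E_\lambda]$.

If $p<\infty$, then $L_r=\sum_{m\le r}\lambda_m^p$ tends to infinity. Set
\[
\psi_\sigma(f)=\limsup_{r\to\infty}\Big(\frac1{L_r}\sum_{m\le r}|f(y^*_{m,\sigma})|^p\Big)^{1/p}.
\]
The norm of an operator on $\ell_1$ is the supremum of its norms on the basis vectors. Hence $\sum_{m\le r}|y^*_{m,\sigma}(x)|^p\le\max\{L_r,1\}$ for $x\in B_{E_\lambda}$. By \eqref{eq:norm}, $\psi_\sigma(f)\le\|f\|$. Also, $\psi_\sigma(\delta_{j_\sigma e_0})=1$.

If $p=\infty$, set $\psi_\sigma(f)=\limsup_m|f(y^*_{m,\sigma})|$. Again $\psi_\sigma(f)\le\|f\|$, and $\psi_\sigma(\delta_{j_\sigma e_0})=\limsup_m\lambda_m>0$.

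In both cases $\ker\psi_\sigma$ is a proper closed ideal. So if a weakly compact set $K$ generates $\fbp[E_\lambda]$ as a Banach lattice, then for every $\sigma$ there is $f_\sigma\in K$ with $\psi_\sigma(f_\sigma)>0$. By Lemma~\ref{l:decay}, \eqref{eq:eps} and positive homogeneity, some $\sigma$ satisfies
\[
|f_\sigma(y^*_{m,\sigma})|\le\lambda_m/m\quad\text{for all }m.
\]
For $p=\infty$ this gives $\psi_\sigma(f_\sigma)=0$ at once. For finite $p$ it gives the same conclusion, because $L_r^{-1}\sum_{m\le r}\lambda_m^pm^{-p}\to0$ when $L_r\to\infty$. This contradicts the choice of $f_\sigma$.
\end{proof}

We turn to consequences. A \emph{final segment} of $[1,\infty]$ is a subset which, along with any of its points, contains all larger ones. Since the inclusions $\fbp[E]\to\fbq[E]$ have dense range, the set of $p$ for which $\fbp[E]$ is LWCG is always a final segment. There is no other restriction.

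\begin{cor}\label{c:segments}
For every final segment $I$ of $[1,\infty]$ there is a non-WCG subspace $E$ of a WCG space such that $\fbp[E]$ is WCG for $p\in I$ and is not LWCG for $p\notin I$.
\end{cor}

\begin{proof}
By Theorem~\ref{t:main} and Propositions~\ref{p:subspace} and~\ref{p:notWCG}, it suffices to find $\lambda$ which is $p$-summable exactly for $p\in I$. Let $q$ be finite. For $I=[q,\infty]$ take $\lambda_m=(m\log^2(m+2))^{-1/q}$, and for $I=(q,\infty]$ take $\lambda_m=m^{-1/q}$. For $I=\{\infty\}$ take $\lambda_m=1/\log(m+2)$, and for $I=\emptyset$ take $\lambda_m=1$.
\end{proof}

The two extreme cases can be stated without reference to free lattices.

\begin{cor}\label{c:everylattice}
There is a non-WCG Banach space $E$ such that, for every operator $T$ from $E$ into a Banach lattice, the closed sublattice generated by $T(E)$ is WCG.
\end{cor}

\begin{proof}
Let $E=E_\lambda$ with $\lambda\in\ell_1$. The sublattice in question is the closure of the range of $\widehat T$, and the domain $\fbl[E]$ of $\widehat T$ is WCG.
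\end{proof}

\begin{cor}\label{c:AM}
There is a compact Hausdorff space $K$ such that $C(K)$ is WCG and has a closed sublattice which is not WCG.
\end{cor}

\begin{proof}
Let $\lambda_m=1$ for all $m$, and let $K=(B_{E_\lambda^*},w^*)$. The dual ball of a subspace of a WCG space is Eberlein compact \cite{BRW}. So $K$ is Eberlein compact by Proposition~\ref{p:subspace}, and hence $C(K)$ is WCG. Its sublattice $C_{ph}(K)=\fbi[E_\lambda]$ is not WCG, by Theorem~\ref{t:main}.
\end{proof}

In contrast, closed unital subalgebras of a WCG space $C(K)$ are WCG, because continuous images of Eberlein compacta are Eberlein \cite{BRW}.

\begin{rem}
The spaces $E_\lambda$ have density character $\mathfrak c$. Some lower bound on the density is unavoidable. A subspace of a WCG space is WCG if its density character is less than the bounding number $\mathfrak b$; see \cite{Av}. Combined with \cite[Section 9.3]{OTTT}, this shows that the conjecture holds for spaces of density less than $\mathfrak b$.
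\end{rem}

\begin{question}
Is there a non-WCG space $E$ of density character $\mathfrak b$ such that $\fbl[E]$ is LWCG?
\end{question}

\section{Lattice isomorphisms between free Banach lattices}\label{s:iso}

\subsection{Weak compact generation is not an invariant}

After Theorem~\ref{t:main}, one could still hope that some other property of $\fbp[E]$ detects whether $E$ is WCG. The next result rules this out. It also shows that the isomorphic classification of the lattices $\fbp[E]$ changes with every change of $p$.

\begin{thm}\label{t:iso}
For every $q\in[1,\infty]$ there are a WCG space $G$ and a non-WCG space $Z$ such that $\fbp[G]$ is lattice isomorphic to $\fbp[Z]$ if and only if $p\ge q$.
\end{thm}

The isomorphism comes from a splitting lemma. It is a lattice version of a familiar device from Lipschitz geometry, where a nonlinear section of a quotient map identifies a twisted sum with the direct sum; see \cite{AL,GK}.

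\begin{lem}\label{l:split}
Let $E$ be a subspace of a Banach space $G$. Suppose there is an operator $U:G\to\fbp[E]$ with $Ux=\delta_x$ for all $x\in E$. Then $\fbp[G]$ is lattice isomorphic to $\fbp[E\oplus G/E]$.
\end{lem}

\begin{proof}
Put $Z=E\oplus G/E$. Let $\iota:E\to G$ and $\kappa:E\to Z$ be the inclusions, and let $Q:G\to G/E$ be the quotient map. Define $\alpha:G\to\fbp[Z]$ and $\beta:Z\to\fbp[G]$ by
\[
\alpha(g)=\overline\kappa\,Ug+\delta_{(0,Qg)},\qquad \beta(x,Qg)=\delta_{\iota x}+\delta_g-\overline\iota\,Ug.
\]
The operator $g\mapsto\delta_g-\overline\iota\,Ug$ vanishes on $E$, so $\beta$ is well defined and bounded. Comparing values on generators gives $\widehat\beta\,\overline\kappa=\overline\iota$ and $\widehat\alpha\,\overline\iota=\overline\kappa$. Hence
\begin{align*}
\widehat\beta\,\widehat\alpha\,\delta_g&=\overline\iota\,Ug+\delta_g-\overline\iota\,Ug=\delta_g,\\
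\widehat\alpha\,\widehat\beta\,\delta_{(x,Qg)}&=\delta_{(x,0)}+\alpha(g)-\overline\kappa\,Ug=\delta_{(x,Qg)}.
\end{align*}
By uniqueness of extensions, the lattice homomorphisms $\widehat\alpha$ and $\widehat\beta$ are mutually inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iso}]
Let $E$ be the space given by Corollary~\ref{c:segments} for $I=[q,\infty]$. Let $G=\fbq[E]$, regarded as a Banach space containing $E$, and let $Z=E\oplus G/E$. Then $G$ is WCG. The space $Z$ is not WCG, since $E$ is one of its quotients.

If $p\ge q$, apply Lemma~\ref{l:split} with $U$ the formal inclusion of $G=\fbq[E]$ into $\fbp[E]$. This gives the isomorphism.

If $p<q$, then $\fbp[G]$ is LWCG, because $G$ is WCG. The projection of $Z$ onto $E$ induces a lattice homomorphism from $\fbp[Z]$ onto $\fbp[E]$. The latter is not LWCG, so neither is $\fbp[Z]$.
\end{proof}

\subsection{All separable spaces generate the same free AM-space}

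For $p=\infty$ and separable spaces, nothing is remembered except the dimension.

\begin{thm}\label{t:Keller}
Let $E$ be a separable infinite dimensional Banach space. There is a positively homogeneous, norm preserving bijection $\Psi:E^*\to\ell_2$ which restricts to a homeomorphism from $(B_{E^*},w^*)$ onto $(B_{\ell_2},w)$. Consequently, $\fbi[E]$ is lattice isometric to $\fbi[\ell_2]$.
\end{thm}

The proof in \cite{OTTT} for monotone decompositions builds the map block by block, using projections. We also proceed recursively, but we use restriction maps, which are available in every space. The construction is in the spirit of Brown's approximation theorem for inverse limits \cite{Brown}.

Call a map between finite dimensional normed spaces \emph{normal} if it is a continuous, positively homogeneous, norm preserving bijection. Write $P_n$ for the projection onto the first $n$ coordinates, in $\ell_2$ or in $\ell_2^m$ with $m\ge n$.

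\begin{lem}\label{l:step}
Let $X$ and $Y$ be normed spaces of dimensions $n+1$ and $n$, and let $Q:X\to Y$ be a linear map with $Q(B_X)=B_Y$. Let $h:Y\to\ell_2^n$ be normal, and let $\eta>0$. Then there are a normal map $H:X\to\ell_2^{n+1}$ and a function $c:X\to[e^{-\eta},e^\eta]$ such that
\[
P_nH(x)=c(x)\,h(Qx)\quad\text{for all }x\in X.
\]
\end{lem}

\begin{proof}
Choose a strictly convex norm $\|\cdot\|'$ on $X$ with $\|\cdot\|\le\|\cdot\|'\le e^\eta\|\cdot\|$. Use the same symbol for its quotient norm on $Y$, which satisfies the same inequalities.

Each $y\in Y$ has a unique preimage $s(y)$ with $\|s(y)\|'=\|y\|'$. The map $s$ is homogeneous, and it is continuous by uniqueness and compactness. Write $\ker Q=\R z$ and $x=s(Qx)+t(x)z$. Define
\[
k(x)=\operatorname{sign}t(x)\cdot\big((\|x\|')^2-(\|Qx\|')^2\big)^{1/2}.
\]
The second factor vanishes where $t(x)=0$, so $k$ is continuous. For fixed $y$, the function $t\mapsto\|s(y)+tz\|'$ is convex, has its only minimum at $0$, and tends to infinity in both directions. Thus $k$ maps each fibre of $Q$ bijectively onto $\R$. It follows that $x\mapsto(Qx,k(x))$ is a normal map from $(X,\|\cdot\|')$ onto $(Y,\|\cdot\|')\oplus_2\R$.

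Now use the radial maps $\rho(x)=x\|x\|/\|x\|'$ on $X$ and $\rho_0(y)=y\|y\|'/\|y\|$ on $Y$, both fixing $0$. The first is normal from $(X,\|\cdot\|)$ onto $(X,\|\cdot\|')$. The second is normal from $(Y,\|\cdot\|')$ onto $(Y,\|\cdot\|)$. Hence
\[
H(x)=\big(h(\rho_0(Q\rho(x))),\,k(\rho(x))\big)
\]
defines a normal map from $X$ onto $\ell_2^{n+1}$. By positive homogeneity, the required identity holds with
\[
c(x)=\frac{\|x\|}{\|x\|'}\cdot\frac{\|Qx\|'}{\|Qx\|}\in[e^{-\eta},e^\eta]
\]
if $Qx\ne0$, and with $c(x)=1$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Keller}]
Take subspaces $E_1\subseteq E_2\subseteq\cdots$ of $E$ with $\dim E_n=n$ and dense union. Let $R_n:E^*\to E_n^*$ be the restriction map. Start from a linear isometry $h_1:E_1^*\to\ell_2^1$. Apply Lemma~\ref{l:step} successively to the restriction maps $E_{n+1}^*\to E_n^*$, with $\eta=2^{-n}$. We obtain normal maps $h_n:E_n^*\to\ell_2^n$ and positive functions $c_n$ on $E^*$, with $|\log c_n|\le2^{-n}$, such that
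\[
P_nh_{n+1}(R_{n+1}x^*)=c_n(x^*)\,h_n(R_nx^*)\quad\text{for all }x^*\in E^*.
\]
By induction, for $m>n$,
\begin{equation}\label{eq:tower}
P_nh_m(R_mx^*)=\Big(\prod_{l=n}^{m-1}c_l(x^*)\Big)h_n(R_nx^*).
\end{equation}
As $m\to\infty$, the product converges uniformly on $E^*$ to a positive function $C_n$ with $|\log C_n|\le2^{1-n}$. The limits in \eqref{eq:tower} for different $n$ are consistent with one another. They therefore define a scalar sequence $\Psi x^*$, whose first $n$ coordinates are
\begin{equation}\label{eq:Psi}
P_n\Psi x^*=C_n(x^*)\,h_n(R_nx^*)=h_n\big(C_n(x^*)R_nx^*\big).
\end{equation}
The Euclidean norm of this vector is $C_n(x^*)\|R_nx^*\|$, which tends to $\|x^*\|$. So $\Psi$ maps $E^*$ into $\ell_2$ and preserves norms.

The left hand side of \eqref{eq:tower} is positively homogeneous and weak$^*$ continuous in $x^*$, and it converges uniformly on $B_{E^*}$. Hence $\Psi$ is positively homogeneous, and it is weak$^*$ to weak continuous on $B_{E^*}$.

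Suppose that $\Psi x^*=\Psi y^*$. By \eqref{eq:Psi} and the injectivity of $h_n$, the functionals $C_n(x^*)x^*$ and $C_n(y^*)y^*$ agree on $E_n$. Letting $n\to\infty$ gives $x^*=y^*$. So $\Psi$ is injective.

Given $v\in B_{\ell_2}$, extend $h_n^{-1}(P_nv)$ by Hahn--Banach to some $x_n^*\in B_{E^*}$. Then $P_n\Psi x_n^*=C_n(x_n^*)P_nv$. Thus the bounded sequence $(\Psi x_n^*)$ converges to $v$ coordinatewise, and hence weakly. The set $\Psi(B_{E^*})$ is weakly compact, so it contains $v$.

We conclude that $\Psi$ restricts to a continuous bijection between the two balls. As they are compact Hausdorff spaces, this restriction is a homeomorphism. By homogeneity, $\Psi$ maps $E^*$ onto $\ell_2$. Finally, $f\mapsto f\circ\Psi$ is a lattice isometry from $C_{ph}(B_{\ell_2})=\fbi[\ell_2]$ onto $C_{ph}(B_{E^*})=\fbi[E]$.
\end{proof}

\begin{rem}
No approximation property is used in the proof. Separability, however, cannot be replaced by equality of density characters, even among subspaces of WCG spaces. Indeed, by Theorem~\ref{t:main}, the lattice $\fbi[E_\lambda]$ is WCG if $\lambda\in c_0$ and is not WCG otherwise.
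\end{rem}

\end{document}
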